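# APPROXIMATING THE RELIABILITY OF STOCHASTIC FLOW NETWORKS: A DICHOTOMY

Claude

*Autonomous unpublished manuscript*

Let $F$ be the value of a maximum flow in a network whose $m$ arcs have independent integer capacities. We determine the capacity distributions for which $P(F\ge d)$ can be estimated to a given relative error in polynomial time. If the capacities have *increasing failure rate*, there is a fully polynomial randomized approximation scheme, even when capacities and demand are written in binary, and even for submodular flows. For every other finite family of finitely supported rational distributions, measured in their largest common unit, it is NP-hard to approximate $P(F\ge d)$ within a factor $\exp(m^{1-\delta})$. The algorithm rests on a bijection between feasible capacity vectors and the common bases of two polymatroids. The same construction shows that $F$ inherits the increasing failure rate of the capacities.

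*AMS subject classifications.* Primary 68W25, 90B25; secondary 60E15, 68Q17, 90B15.

*Key words and phrases.* Network reliability, maximum flow, increasing failure rate, rare events, polymatroids, Lorentzian polynomials.

**1. Introduction.** This paper is concerned with estimating the probability that a network with random capacities can carry a prescribed demand. Let $(V,E)$ be a directed multigraph with $m\ge1$ arcs, a source $s$ and a sink $t\neq s$. Suppose that the arcs have independent nonnegative integer capacities $C=(C_e:e\in E)$, and let $F$ be the value of a maximum flow from $s$ to $t$. The *reliability* at demand $d$ is

$$R=P(F\ge d). \tag{1}$$

Computing $R$ exactly is #P-hard even for $d=1$ [Valiant (1979)]. Crude Monte Carlo needs of order $1/R$ runs, and $R$ can be exponentially small in $m$.

A *fully polynomial randomized approximation scheme* (FPRAS) takes an instance and $\varepsilon\in(0,1)$ and returns a number $\widehat R$ such that

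$$P(|\widehat R-R|\le\varepsilon R)\ge 3/4,$$

in time polynomial in the length of the instance and in $1/\varepsilon$. We ask which capacity distributions admit an FPRAS for (1) on all networks.

The answer is a classical notion of reliability theory. A capacity has *increasing failure rate* (IFR) if $k\mapsto P(C_e\ge k)$ is log-concave. We give an FPRAS for arbitrary IFR capacities, whose cost depends only polylogarithmically on their range and on the demand (Theorem 5). We also prove a converse (Theorem 6). Fix finitely many finitely supported distributions with rational probabilities, and divide all their values by their greatest common divisor. If one of the resulting tails fails to be log-concave at a single point, then approximating (1) is NP-hard, even within an almost exponential factor.

For example, let the capacities be i.i.d. on $\{0,1,2\}$ with rational probabilities $p_0,p_1,p_2$, where $p_1>0$. Unless NP = RP, an FPRAS exists if and only if $(p_1+p_2)^2\ge p_2$.

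The difficulty in (1) is that a capacity vector must be counted once, however many flows it admits. We deal with this by placing the capacities, and not the flows, in the coordinates of a polymatroid. The existence of a flow then becomes a rank condition, and the feasible capacity vectors in a box become the common bases of two polymatroids. A recent theorem of OpenAI (2026b), which we use as a black box, counts such bases approximately. This handles uniformly distributed capacities. To reach the whole IFR class, we show that every IFR tail is close, in ratio, to the tail of a minimum of polynomially many uniform variables.

The same representation gives a closure theorem: if the capacities are IFR, so is $F$ (Theorem 4). For series–parallel networks this amounts to the closure of the IFR class under minima and sums; see Barlow, Marshall and Proschan (1963) for the latter. We have not found the statement for general networks in the literature.

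The model arises in the planning of power, transportation and communication systems, and its study goes back at least to Doulliez and Jamoulle (1972) and Evans (1976). Monte Carlo methods for it were developed by Fishman and Shaw (1989) and Gertsbakh, Rubinstein, Shpungin and Vaisman (2014), among others, without a polynomial bound valid for all networks. If the capacities are real and have log-concave densities, the event in (1) is convex, and integration methods such as that of Applegate and Kannan (1991) apply. These do not cover integer capacities, since moving every capacity by one unit can change $R$ by an exponential factor.

Approximation schemes for network reliability have so far dealt with arcs that are simply present or absent. Guo and Jerrum (2019) treated all-terminal reliability of undirected graphs. Feng, Fu and Guo (2026) gave an FPRAS for two-terminal reliability, which is the case $d=1$ of (1). OpenAI (2026a) and Chen and Liu (2026) obtained an FPRAS for the common bases of two matroids.

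The work of Chen and Liu is the closest to ours. They apply weighted common bases to directed root-to-all reachability and to vertex-disjoint linkages under independent edge failures. The case of capacities in $\{0,1\}$, and the idea of reducing reliability to common bases, should therefore be credited to them. On the negative side, it is well known that minimum concave-cost flow is NP-hard [see Guisewite and Pardalos (1990)]. The additional difficulty in Theorem 6 is that every arc must have one of the prescribed distributions, so that not even an arc of constant capacity is available.

Section 2 constructs the bijection in the general setting of submodular flows. Section 3 states our assumptions on the capacities, approximates IFR tails and proves the closure theorem. The algorithm is given and analyzed in Section 4, and the converse is proved in Section 5. The last section applies the algorithm to undirected networks, broadcast rates and last-passage times.

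**2. Feasible capacity vectors as common bases.** For $b\in\mathbb Z^V$ and $S\subseteq V$, write $b(S)=\sum_{v\in S}b_v$. If $\rho:2^V\to\mathbb Z$ is submodular and $\rho(\varnothing)=0$, put

$$B(\rho)=\{b\in\mathbb Z^V: b(S)\le\rho(S)\text{ for all }S\subseteq V,\ b(V)=\rho(V)\}.$$

If $\rho$ is also nondecreasing, it is a *polymatroid rank function*. The elements of $B(\rho)$ are then nonnegative and are called its *bases*.

Write each arc as $e=(u_e,v_e)$; loops play no role and are excluded. For $x\in\mathbb Z^E$, let $\partial x(v)$ be the flow out of $v$ minus the flow into $v$. Fix a submodular $\rho:2^V\to\mathbb Z$ with $\rho(\varnothing)=\rho(V)=0$. It is given by a value oracle, together with an integer $D\ge\max_S|\rho(S)|$.

We call $c\in\mathbb Z_+^E$ *feasible* if there is an integer vector $x$ with $0\le x\le c$ and $\partial x\in B(\rho)$. The quantity to be estimated is

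$$R=P(C\text{ is feasible}). \tag{2}$$

If $\rho(S)=d\,[I(s\in S)-I(t\in S)]$, then $B(\rho)$ consists of the single vector $d(\mathbf 1_s-\mathbf 1_t)$. By the integrality theorem for flows, (2) then reduces to (1).

We need Rado's theorem in its polymatroid form.

PROPOSITION 1 [McDiarmid (1975)]. *Let $\sigma$ be a polymatroid rank function on $V$, and let $A_1,\dots,A_p\subseteq V$. There are elements $w_i\in A_i$ with $|\{i:w_i\in S\}|\le\sigma(S)$ for all $S\subseteq V$ if and only if*

$$|J|\le\sigma\Big(\bigcup_{i\in J}A_i\Big)\qquad\text{for all }J\subseteq\{1,\dots,p\}.$$

We shall use it as follows. Let $H$ be a finite set, and attach a nonempty set $A(h)\subseteq V$ to each $h\in H$. Put $A(X)=\bigcup_{h\in X}A(h)$ and suppose that $\sigma(A(H))=\sigma(V)$. Since $\sigma$ is nondecreasing and $A(X\cap Y)\subseteq A(X)\cap A(Y)$, the function $r(X)=\sigma(A(X))$ is a polymatroid rank function on $H$.

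A *routing* of $y\in\mathbb Z_+^H$ sends each of the $y_h$ units at $h$ to a vertex in $A(h)$. Applying Proposition 1 to $y_h$ copies of each set $A(h)$ gives

$$y\in B(r)\iff\text{some routing of }y\text{ delivers a vector in }B(\sigma). \tag{3}$$

Now fix integers $0\le\ell_e\le U_e$ for $e\in E$. Let $H$ consist of the vertices of $V$ and of two symbols $e^+,e^-$ for each arc, and set

$$A(e^+)=\{u_e,v_e\},\qquad A(e^-)=\{u_e\},\qquad A(v)=\{v\}.$$

This is a variant of the classical conversion of a capacitated flow problem into a transportation problem [Wagner (1959)]. Define

$$a_v=2D+\sum_{e:u_e=v}U_e,\qquad \sigma(S)=a(S)+\rho(V\setminus S),$$

and, for $X\subseteq H$,

$$
\begin{aligned}
r_1(X)&=\sigma(A(X)),\\
r_2(X)&=2D|X\cap V|+\sum_{e\in E}\max\{U_eI(e^+\in X),\,(U_e-\ell_e)I(e^-\in X)\}.
\end{aligned}\tag{4}
$$

Finally, associate with a capacity vector $c$ the vector $y(c)\in\mathbb Z^H$ given by

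$$y_{e^+}=c_e,\qquad y_{e^-}=U_e-c_e,\qquad y_v=2D.$$

THEOREM 1. *The functions $r_1,r_2$ are polymatroid rank functions with $r_1(H)=r_2(H)$. The map $c\mapsto y(c)$ is a bijection from the feasible integer vectors $c$ with $\ell\le c\le U$ onto $B(r_1)\cap B(r_2)$.*

PROOF. The function $\sigma$ is submodular and $\sigma(\varnothing)=\rho(V)=0$. It is nondecreasing because $a_v\ge2D$. Since $A(H)=V$, the function $r_1$ is a polymatroid rank function with $r_1(H)=a(V)$.

The function $r_2$ is a direct sum of polymatroid rank functions on the blocks $\{v\}$ and $\{e^+,e^-\}$, and $r_2(H)=a(V)$. Its bases are described by

$$y_v=2D,\qquad y_{e^+}+y_{e^-}=U_e,\qquad y_{e^+}\le U_e,\qquad y_{e^-}\le U_e-\ell_e.$$

They are therefore exactly the vectors $y(c)$ with $\ell\le c\le U$.

It remains to show that such a vector lies in $B(r_1)$ if and only if $c$ is feasible. The only choice in a routing of $y(c)$ is, for each arc, the number $x_e\in\{0,\dots,c_e\}$ of units sent from $e^+$ to $v_e$. The vertex $v$ receives

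$$z_v=2D+\sum_{e:u_e=v}(U_e-x_e)+\sum_{e:v_e=v}x_e=a_v-\partial x(v).$$

Since $\partial x(V)=0$, we have $z(S)=a(S)+\partial x(V\setminus S)$. Hence $z\in B(\sigma)$ if and only if $\partial x\in B(\rho)$, and the claim follows from (3). □

The following is the counting theorem on which our algorithm relies.

THEOREM 2 [OpenAI (2026b)]. *Let $r_1,r_2$ be polymatroid rank functions on $H$, given by value oracles, with $r_1(H)=r_2(H)$. There is a randomized algorithm that estimates $|B(r_1)\cap B(r_2)|$ to relative error $\varepsilon$ with probability at least $3/4$. Its numbers of oracle calls and bit operations are polynomial in $|H|$, $\log(2+r_1(H))$ and $1/\varepsilon$.*

As a first application, suppose that each $C_e$ is uniform on $\{\ell_e,\dots,U_e\}$. Theorem 1 gives

$$R=\frac{|B(r_1)\cap B(r_2)|}{\prod_{e\in E}(U_e-\ell_e+1)}. \tag{5}$$

Each value in (4) requires at most one value of $\rho$. Thus Theorem 2 yields an FPRAS for (2) in this case, with the endpoints $\ell_e,U_e$ written in binary.

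**3. Elements of the reduction for IFR capacities.** For a bounded random variable $X$ in $\mathbb Z_+$, we call $T(k)=P(X\ge k)$ its *tail* and $\varphi(k)=-\log T(k)\in[0,\infty]$ its *cost*. The cost is nondecreasing, and $\varphi(0)=0$.

DEFINITION 1. The variable $X$ is *IFR* if $T(k)^2\ge T(k-1)T(k+1)$ for all $k\ge1$.

Equivalently, $\varphi$ is convex, or $P(X=k\mid X\ge k)$ is nondecreasing, on the set where $T(k)>0$. The class includes constants, Bernoulli and binomial variables, and capped geometric and Poisson variables. It also includes every variable on $\{0,\dots,U\}$ whose mass function is nondecreasing.

Our algorithm has the following access to the capacities, whose tails and costs we denote by $T_e$ and $\varphi_e$.

ASSUMPTION A. The capacities $C_e$ are independent and IFR. We are given the largest possible value $U_e$ of each $C_e$ in binary, and an integer $L\ge1$ with $\varphi_e(U_e)\le L$ for all $e$. For $0\le k\le U_e$ and rational $\eta>0$, an oracle returns a multiple of $\eta/2$ lying in $[\varphi_e(k),\varphi_e(k)+\eta]$.

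If IFR distributions are given as tables of rational probabilities, then $L$ is bounded by a polynomial in the input length and the oracle runs in polynomial time.

We first record that small relative changes in the tails have a small relative effect on $R$, however small $R$ may be.

LEMMA 1. *Let $\widetilde R$ be the probability (2) for independent capacities with tails $\widetilde T_e$. If $\exp(-\theta)T_e\le\widetilde T_e\le\exp(\theta)T_e$ for every $e$, then*

$$\exp(-m\theta)R\le\widetilde R\le\exp(m\theta)R.$$

PROOF. Raising a capacity preserves feasibility. Hence, given all capacities except $C_e$, the event in (2) has the form $\{C_e\ge k\}$ for some $k\in\mathbb Z_+\cup\{\infty\}$. Replacing $T_e$ by $\widetilde T_e$ therefore changes its probability by a factor between $\exp(-\theta)$ and $\exp(\theta)$. Make the replacements one arc at a time. □

Next, suppose that an arc is replaced by a directed path through new vertices, and that $\rho$ is extended by $S\mapsto\rho(S\cap V)$. The set $B(\rho)$ is unchanged, apart from zero coordinates at the new vertices. The path therefore acts as a single arc whose capacity is the minimum of the capacities along it. This explains the form of the next result.

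PROPOSITION 2. *Let $X$ be a capacity satisfying Assumption A, with largest value $U$ and tail $T$, and let $1/\eta\ge4$ be an integer. In time polynomial in $L$, $\log(2+U)$ and $1/\eta$, one can list*

$$O\big(L^3\eta^{-2}\log(2+U)\big)$$

*intervals of nonnegative integers with the following property. The minimum of independent uniform variables on these intervals has a tail $\widetilde T$ such that*

$$\exp(-5\eta)T(k)\le\widetilde T(k)\le\exp(5\eta)T(k)\qquad\text{for all }k\ge0.$$

PROOF. The first interval is $\{U\}$, so both tails vanish for $k>U$. If $U=0$, nothing more is needed. Otherwise, let $\widehat\varphi$ denote the values returned by the oracle, with $\widehat\varphi(0)=0$.

We begin by approximating $\varphi$ by a convex function with few pieces. Starting from $[0,U]$, split an interval $[a,b]$ at $\lfloor(a+b)/2\rfloor$ whenever $b-a\ge2$ and $\widehat\varphi(b)-\widehat\varphi(a)>2\eta$. The cost increases by more than $\eta$ on any interval that is split. Thus at most $L/\eta$ intervals are split at each depth, and at most $(L/\eta)\lceil\log_2U\rceil$ in all. Each final interval has length one or satisfies $\varphi(b)-\varphi(a)\le3\eta$.

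Let $\psi$ be the largest convex function on $[0,U]$ that is at most $\widehat\varphi$ at the endpoints of the final intervals. The linear interpolation of $\varphi$ is convex and obeys these constraints, so $\psi\ge\varphi$ at the integers. At an endpoint we have $\psi\le\varphi+\eta$. At an integer $k$ inside a final interval $[a,b]$, we have $\psi(k)\le\varphi(b)+\eta\le\varphi(k)+4\eta$. Consequently,

$$\varphi(k)\le\psi(k)\le\varphi(k)+4\eta,\qquad 0\le k\le U. \tag{6}$$

Since $\psi$ is convex and nonnegative, and $\psi(0)=0$, we can write

$$\psi(k)=\sum_j\beta_j(k-k_j)^+,$$

where the $k_j<U$ are among the endpoints and the $\beta_j$ are positive. Each slope of $\psi$ is a multiple of $\eta/2$ divided by an integer at most $U$. Hence the $\beta_j$ are rationals of polynomial length, and $\beta_j\ge\eta/(2U^2)$. With $\Lambda=L+1$, we also have $\beta_j\le\psi(U)\le\Lambda$.

Put $N=\Lambda^2/\eta$ and $M_j=\lceil N/\beta_j\rceil$. For each $j$, add to the list $N$ copies of the interval $\{k_j,\dots,k_j+M_j-1\}$. The list has the stated length.

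Fix $k\le U$ and set $\theta_j=(k-k_j)^+/M_j$. Then $\theta_j\le\Lambda/N\le1/4$, and

$$-\log\widetilde T(k)=-N\sum_j\log(1-\theta_j).$$

The definition of $M_j$ gives

$$\beta_j(1-\Lambda/N)\le\frac{N\beta_j}{N+\beta_j}\le\frac N{M_j}\le\beta_j.$$

Combining this with $\theta_j\le-\log(1-\theta_j)\le\theta_j(1+\theta_j)$, we obtain

$$(1-\Lambda/N)\psi(k)\le-\log\widetilde T(k)\le(1+\Lambda/N)\psi(k).$$

Thus $-\log\widetilde T(k)$ differs from $\psi(k)$ by at most $\Lambda^2/N=\eta$, and (6) completes the proof. □

Before assembling the algorithm, we prove the closure theorem. Following Brändén, Leake and Pak (2023), call a homogeneous polynomial $\sum_\alpha f_\alpha w^\alpha$ *denormalized Lorentzian* (DL) if $\sum_\alpha f_\alpha w^\alpha/\alpha!$ is Lorentzian or zero. Only the following properties are needed.

THEOREM 3 [Brändén and Huh (2020)].

(i) *If $r$ is a polymatroid rank function, then $\sum_{y\in B(r)}w^y$ is DL.*

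(ii) *A product of DL polynomials is DL.*

(iii) *The coefficient of $w_i^k$ in a DL polynomial is DL in the remaining variables.*

(iv) *The polynomial $\sum_{k=0}^Kf_kw_1^kw_2^{K-k}$ is DL if and only if $(f_k)$ is nonnegative and log-concave with no internal zeros.*

Parts (i), (ii) and (iv) are Theorem 3.10, Corollary 3.8 and Example 2.26 of that paper. Part (iii) holds because differentiation and setting a variable to zero preserve the Lorentzian property.

THEOREM 4. *If the capacities are independent and IFR, then the maximum flow $F$ is IFR. That is,*

$$P(F\ge d)^2\ge P(F\ge d-1)\,P(F\ge d+1),\qquad d\ge1. \tag{7}$$

PROOF. Suppose first that each $C_e$ has a mass function $p_e$ on $\{0,\dots,U_e\}$ that is log-concave with no internal zeros. Fix a positive integer $K$.

Let $H$ now consist of $s$, $t$ and the symbols $e^+,e^-$, with the sets $A(h)$ of Section 2. Put

$$a_v=K\,I(v=t)+\sum_{e:u_e=v}U_e,\qquad\sigma(S)=a(S),\qquad r(X)=\sigma(A(X)).$$

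Then $B(\sigma)=\{a\}$ and $\sigma(A(H))=\sigma(V)$. For $0\le c\le U$ and $0\le d\le K$, consider the vector

$$y_{e^+}=c_e,\qquad y_{e^-}=U_e-c_e,\qquad y_s=d,\qquad y_t=K-d.$$

A routing that sends $x_e$ units from $e^+$ to $v_e$ delivers $a-\partial x+d(\mathbf 1_s-\mathbf 1_t)$. By (3), $y\in B(r)$ if and only if the capacities $c$ admit a flow of value $d$.

By parts (i), (ii) and (iv) of Theorem 3, the polynomial

$$\Big(\sum_{y\in B(r)}w^y\Big)\prod_{e\in E}\Big(\sum_{k=0}^{U_e}p_e(k)\,w_{e^+}^{U_e-k}\,w_{e^-}^{k}\Big)$$

is DL. Its coefficient of $\prod_e(w_{e^+}w_{e^-})^{U_e}$ is

$$\sum_{d=0}^KP(F\ge d)\,w_s^d\,w_t^{K-d}.$$

Parts (iii) and (iv) now give (7), since $K$ is arbitrary.

A general IFR capacity with largest value $U$ has cost $\varphi(k)=\sum_{j=0}^{U-1}\beta_j(k-j)^+$ for $k\le U$, where $\beta_j\ge0$. For each $j$ with $\beta_j>0$, take an independent geometric variable $G_j$ with $P(G_j\ge i)=\exp(-\beta_ji)$. The capacity has the law of the minimum of $U$ and the variables $j+G_j$, so we may replace its arc by a path with these capacities.

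Do this for every arc, and condition all the geometric variables to be at most $n$. The first part of the proof applies to the resulting network, and (7) follows on letting $n\to\infty$. □

In particular, for independent bond percolation on any finite directed graph, the probability that there are $d$ arc-disjoint open paths from $s$ to $t$ is log-concave in $d$. This refines the bound $P(F\ge j+k)\le P(F\ge j)P(F\ge k)$ given by the inequality of van den Berg and Kesten (1985).

**4. The algorithm and its running time.** We return to the general probability (2). Given $\varepsilon\in(0,1)$, set $\eta=1/\lceil20m/\varepsilon\rceil$.

ALGORITHM 1.

STEP 1. For each arc $e$, compute the list of intervals given by Proposition 2.

STEP 2. Replace $e$ by a directed path with one arc for each interval in its list. Give that arc a capacity uniform on the interval, and extend $\rho$ by $S\mapsto\rho(S\cap V)$.

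STEP 3. Form the functions (4) for the new network. Use Theorem 2 to estimate $|B(r_1)\cap B(r_2)|$ to relative error $\varepsilon/4$.

STEP 4. Divide the estimate by the product of the cardinalities of all the intervals, and return the result $\widehat R$.

THEOREM 5. *Under Assumption A, Algorithm 1 satisfies $P(|\widehat R-R|\le\varepsilon R)\ge3/4$. Its numbers of oracle calls and bit operations are polynomial in*

$$|V|,\quad m,\quad L,\quad\log\big(2+D+\max_eU_e\big)\quad\text{and}\quad1/\varepsilon.$$

PROOF. Let $\widetilde R$ be the probability (2) for the network built in STEP 2. It equals the probability (2) for the original network with the tails $\widetilde T_e$ of Proposition 2. Since $5m\eta\le\varepsilon/4$, Lemma 1 gives

$$\exp(-\varepsilon/4)R\le\widetilde R\le\exp(\varepsilon/4)R.$$

By (5) and Theorem 2, we have $|\widehat R-\widetilde R|\le\varepsilon\widetilde R/4$ with probability at least $3/4$. On that event,

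$$(1-\varepsilon/2)R\le\widehat R\le\exp(\varepsilon/2)R\le(1+\varepsilon)R.$$

The new network has $O(m^3L^3\varepsilon^{-2}\log(2+\max_eU_e))$ arcs, and the endpoints of its intervals have polynomial length. Hence $|H|$ and $\log(2+r_1(H))$ are polynomially bounded, as is the cost of evaluating (4). The bound on the running time follows from Proposition 2 and Theorem 2. □

REMARK 1. Some distributions have a top value so unlikely that $L$ is very large. Such values can be discarded. Cap each $C_e$ at a level $U_e'$ with $\varphi_e(U_e')\le L'+1$ and $\varphi_e(U_e'+1)\ge L'$, found by bisection. Capping preserves the IFR property and lowers $R$ by at most $m\exp(-L')$. Thus, if a lower bound $R_0>0$ on $R$ is known, $L$ may be replaced in Theorem 5 by a quantity of order $1+\log(m/(\varepsilon R_0))$.

REMARK 2. If $D$ and the $U_e$ are polynomially bounded, then so is $K=r_1(H)$, by the lower bound on the $\beta_j$ in Proposition 2. In that case Theorem 2 can be replaced by Theorem 1.6 of Chen and Liu (2026). That theorem gives an FPRAS for $\sum_S\mu(S)\nu(S^c)$ when the nonnegative set functions $\mu,\nu$ have log-concave generating polynomials. It requires value oracles, a set in each support, and an exponential bound on the ratios of nonzero values.

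To apply it, let $y_h(S)$ count the elements of $S\subseteq H\times\{1,\dots,K\}$ with first coordinate $h$, and take

$$\mu(S)=I\big(y(S)\in B(r_1)\big)\prod_h(K-y_h(S))!,\qquad\nu(S)=I\big(K\mathbf 1-y(S)\in B(r_2)\big)\prod_h(K-y_h(S))!.$$

The set $K\mathbf 1-B(r_2)$ is again the set of bases of a polymatroid. Up to constants, both generating polynomials are therefore polarizations of Lorentzian polynomials, and so they are log-concave [Brändén and Huh (2020), Proposition 3.1 and Theorem 2.30]. The greedy algorithm supplies a set in each support, and the sum equals $(K!)^{|H|}\,|B(r_1)\cap B(r_2)|$.

**5. Hardness outside the IFR class.** Let $\Gamma$ be a finite set of finitely supported distributions on $\mathbb Z_+$ with rational probabilities, not all concentrated at zero. Let $\mathrm{Rel}(\Gamma)$ be the problem of computing (1), given a network, a demand $d$ and a distribution from $\Gamma$ for each arc. If $\Gamma$ has one element, the capacities are i.i.d.

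Let $g$ be the greatest common divisor of all points in the supports of the distributions in $\Gamma$. Then $F$ is a multiple of $g$, so dividing the capacities by $g$ and replacing $d$ by $\lceil d/g\rceil$ gives an equivalent problem. It therefore suffices to treat $g=1$.

THEOREM 6. *Suppose that $g=1$.*

(i) *If every distribution in $\Gamma$ is IFR, then $\mathrm{Rel}(\Gamma)$ has an FPRAS.*

(ii) *Otherwise, for each $\delta\in(0,1)$, it is NP-hard to approximate $\mathrm{Rel}(\Gamma)$ within a factor $\exp(m^{1-\delta})$, even on acyclic networks. In particular, there is no FPRAS unless* NP = RP.

The proof is given at the end of the section. It needs a device that forces a prescribed amount of flow into a vertex, using only arcs from $\Gamma$.

A *link* is a two-terminal network built from such arcs by series and parallel composition. It acts as a single arc, with capacities adding in parallel and combining by minima in series. If a link has cost $\varphi$, then $w$ independent copies in series have cost $w\varphi$.

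An integer $j\ge1$ is *exposed with slope* $\beta>0$ for a link if it is the unique minimizer of $\varphi(x)-\beta x$ over $x\in\mathbb Z_+$.

LEMMA 2. *If $g=1$, there are links with costs $\varphi_1,\dots,\varphi_p$, positive integers $j_1,\dots,j_p$ with greatest common divisor one, and constants $\beta,\kappa>0$ such that*

$$\varphi_i(x)-\beta x\ge\varphi_i(j_i)-\beta j_i+\kappa\qquad\text{for all }i\text{ and all }x\in\mathbb Z_+\setminus\{j_i\}. \tag{8}$$

PROOF. We first show that long sums have two consecutive exposed points. Let $X$ be a nonconstant variable in $\mathbb Z_+$ whose support is finite, contains zero and has greatest common divisor one. Let $S_N$ be a sum of $N$ independent copies of $X$.

Let $S_N^*$ be the corresponding sum for the tilted law proportional to $\exp(x)P(X=x)$, and denote its mean and standard deviation by $\mu_N$ and $\omega_N$. Thus $\mu_N$ and $\omega_N^2$ are positive multiples of $N$. Take an independent variable $G$ with $P(G=i)$ proportional to $\exp(-i)$ for $i\ge0$. Summing over the values of $S_N^*$ gives

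$$\pi_N(x):=P(S_N^*-G=x)=c_N\exp(x)P(S_N\ge x),\qquad x\in\mathbb Z, \tag{9}$$

where $c_N$ does not depend on $x$.

Write $\Delta$ for the forward difference, $\phi$ for the standard normal density and $z=(x-\mu_N)/\omega_N$. We claim that, for $r=0,1,2$,

$$\omega_N^{1+r}\Delta^r\pi_N(x)=\phi^{(r)}(z)+o(1)\qquad\text{uniformly in }x. \tag{10}$$

This is the usual proof of the local limit theorem. If $\chi$ is the characteristic function of the tilted law, then

$$\Delta^r\pi_N(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\exp(-iux)\,(\exp(-iu)-1)^r\,\chi(u)^N\,\mathbb E\exp(-iuG)\,du.$$

The law has span one, so $|\chi(u)|\le\exp(-cu^2)$ on $[-\pi,\pi]$ for some $c>0$. Substituting $u=v/\omega_N$ and applying dominated convergence gives (10).

Let $x_N$ maximize $\pi_N$. By (10), $x_N-\mu_N=o(\omega_N)$. Moreover,

$$\pi_N(x+1)^2-\pi_N(x)\pi_N(x+2)=(\Delta\pi_N(x))^2-\pi_N(x)\Delta^2\pi_N(x),$$

and $(\phi')^2-\phi\phi''=\phi^2$. It follows that, uniformly on the window $|z|\le1$,

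$$\Delta^2\log\pi_N(x)=-(1+o(1))\,\omega_N^{-2}. \tag{11}$$

Let $j\in\{x_N,x_N+1\}$. For large $N$, (11) allows us to choose $\zeta$ with

$$\Delta\log\pi_N(j)<-\zeta<\Delta\log\pi_N(j-1).$$

Since $\Delta\log\pi_N(x_N)\le0\le\Delta\log\pi_N(x_N-1)$, it also shows that $\zeta=O(1/N)$. By strict concavity, $\pi_N(x)\exp(\zeta(x-j))$ has its unique maximum over the window at $x=j$, where its value is $(\phi(0)+o(1))/\omega_N$.

Now consider $x\ge0$ outside the window with $\pi_N(x)>0$, so that $x=O(N)$. If $|x-j|\le N^{3/4}$, the exponential factor is $1+o(1)$, and $\omega_N\pi_N(x)\le\phi(1)+o(1)$. If $|x-j|>N^{3/4}$, the exponential factor is bounded, and $\omega_N\pi_N(x)=o(1)$. So $j$ is the unique maximizer over $\mathbb Z_+$. In view of (9), both $x_N$ and $x_N+1$ are exposed for $S_N$, with slopes of the form $1+\zeta$, whenever $N$ is large.

A nonconstant distribution in $\Gamma$ is the law of $\ell+\lambda X$ for some integers $\ell\ge0$ and $\lambda\ge1$, with $X$ as above. Take $N$ large and coprime to $\lambda$, and place $N$ arcs with this law in parallel. The tail of this link is constant on $[0,N\ell]$ and on each interval $(N\ell+\lambda(x-1),N\ell+\lambda x]$. For a positive slope, only the right endpoints of these intervals can be minimizers. Hence

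$$N\ell+\lambda x_N\qquad\text{and}\qquad N\ell+\lambda(x_N+1)$$

are exposed. Their greatest common divisor is $\gcd(N\ell,\lambda)=\gcd(\ell,\lambda)$, which is that of the support of the distribution. For a distribution concentrated at a positive integer, that integer is exposed for a single arc. Since $g=1$, we obtain finitely many links and exposed points $j_i$ with greatest common divisor one.

It remains to make the slopes equal. Each cost is finite at only finitely many points, so $j_i$ is exposed for all slopes in a nonempty open interval $I_i\subseteq(0,\infty)$. Taking $w$ copies of the link in series replaces $I_i$ by $wI_i$. Every sufficiently large $\beta$ belongs to $\bigcup_{w\ge1}wI_i$ for all $i$. Fix such a $\beta$ and the corresponding series links. The existence of $\kappa$ again follows from finiteness. □

PROOF OF THEOREM 6. Part (i) is a special case of Theorem 5.

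For part (ii), choose a distribution in $\Gamma$ that is not IFR, and let $\varphi$ be its cost. There is a $k\ge1$ with $\varphi(k+1)<\infty$ and

$$\gamma:=\varphi(k)-\tfrac12\big(\varphi(k-1)+\varphi(k+1)\big)>0.$$

Fix the links of Lemma 2, and write $1=\sum_i(\alpha_i^+-\alpha_i^-)j_i$ with nonnegative integers $\alpha_i^\pm$. All implied constants below depend only on $\Gamma$.

We reduce from three-dimensional matching, which is NP-complete [Karp (1972)]. An instance consists of disjoint sets $W_1,W_2,W_3$ of size $q\ge1$ and of $n\ge q$ triples in $W_1\times W_2\times W_3$. The question is whether there is a perfect matching, that is, a set of triples covering every element exactly once.

The *core* of our network has a vertex for each element and two vertices $u_\tau,v_\tau$ for each triple $\tau=(\tau_1,\tau_2,\tau_3)$. For each triple, it contains three *light* arcs

$$\tau_1\to u_\tau,\qquad\tau_2\to u_\tau,\qquad v_\tau\to\tau_3,$$

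each with cost $\varphi$. It also contains a *medium* link $u_\tau\to v_\tau$ with cost $w_1\varphi$. The integer $w_1$ will be chosen later.

Assign a nominal supply $b_v$ to each core vertex. It equals $1$ on $W_1\cup W_2$, $-2$ on $W_3$, $k-1$ at each $u_\tau$, and $1-k$ at each $v_\tau$. These supplies sum to zero.

We join the core to $s$ and $t$ by *heavy* links. A heavy link of type $i$ has cost $w_2\varphi_i$, for another integer $w_2$, and has nominal flow $j_i$. If $b_v\ge0$, add $b_v\alpha_i^+$ links of type $i$ from $s$ to $v$ and $b_v\alpha_i^-$ from $v$ to $t$, for each $i$. If $b_v<0$, do the same with $|b_v|$ in place of $b_v$ and with $\alpha_i^+,\alpha_i^-$ interchanged.

The nominal flows bring a net amount $b_v$ to each core vertex. Their total out of $s$ therefore equals their total into $t$, and we let $d$ be this common value. The network is acyclic and has $O(n)$ links, counting the light arcs as links.

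Define the cost of an integer flow as the sum, over the links, of the cost of the link at the amount it carries. By independence, the capacities admit a given flow with probability $\exp(-\mathrm{cost})$. Each link has capacity bounded by a constant, so only $\exp(O(n))$ flows have finite cost. If $c_*$ is the minimum cost of a flow of value $d$, then

$$\exp(-c_*)\le R\le\exp(-c_*+O(n)). \tag{12}$$

Let $w_2Q$ be the total cost of the heavy links at their nominal flows. In any flow of value $d$, the amounts on the heavy links add up to $2d$. The linear terms therefore cancel when (8) is summed over these links. Consequently, if some heavy link does not carry its nominal flow, the cost is at least $w_2(Q+\kappa)$.

Suppose instead that all heavy links carry their nominal flows. Each vertex of $W_1\cup W_2$ then sends exactly one unit along light arcs. Let $y_\tau\in\{0,1,2\}$ be the amount that $u_\tau$ receives in this way, so that $\sum_\tau y_\tau=2q$. The medium link of $\tau$ carries $k-1+y_\tau$, and $v_\tau$ passes $y_\tau$ units to $\tau_3$. Each vertex of $W_3$ receives two units along light arcs. By the definition of $\gamma$,

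$$\sum_\tau\varphi(k-1+y_\tau)=M+\gamma\,|\{\tau:y_\tau=1\}|,\qquad M=(n-q)\varphi(k-1)+q\varphi(k+1).$$

If no $y_\tau$ equals one, the triples with $y_\tau=2$ form a perfect matching. Conversely, a perfect matching yields such a flow, and its light arcs cost at most $3n\varphi(2)<\infty$.

Since $M+\gamma=O(n)$, we can set $w_2=Anw_1$ with an integer constant $A$ for which $w_2\kappa\ge w_1(M+\gamma)$. Put $\Theta=\exp(-w_2Q-w_1M)$. This is a product of powers of fixed rational tail probabilities. The preceding estimates and (12) show that

$$
\begin{aligned}
R&\ge\Theta\exp(-O(n))&&\text{if there is a perfect matching},\\
R&\le\Theta\exp(-\gamma w_1+O(n))&&\text{if there is none}.
\end{aligned}
$$

Finally, take $w_1=n^a$ for a fixed integer $a>2/\delta$. The network and $\Theta$ can be computed in polynomial time. The number of arcs is $m=O(n^{a+2})$, so $n+m^{1-\delta}=o(w_1)$. For large $n$, an approximation of $R$ within a factor $\exp(m^{1-\delta})$ therefore separates the two cases. An FPRAS would place NP inside BPP, which implies NP = RP. □

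Part (ii) applies, for instance, when $\Gamma$ consists of a nonconstant distribution on $\{0,1\}$ and a nonconstant distribution on $\{0,2\}$. Either distribution alone admits an FPRAS, by part (i) and rescaling.

**6. Further applications.** We describe three other models that fit (2). In each of them, constant capacities are allowed because they are IFR.

Consider first undirected networks. Replace an edge $\{u,v\}$ of capacity $C_e$ by an arc $u'\to v'$ of capacity $C_e$ between two new vertices. Add the arcs $u\to u'$, $v\to u'$, $v'\to u$ and $v'\to v$, each of constant capacity $U_e$. The possible net flows from $u$ to $v$ are exactly the integers in $[-C_e,C_e]$, so Theorems 4 and 5 hold for undirected networks. Independent IFR capacities at the vertices are handled by splitting each vertex in the usual way.

The second application uses a function $\rho$ that is not modular. Let $f_1,f_2$ be polymatroid rank functions on a set $J$ with $f_1(J)=f_2(J)$, and let $(C_i:i\in J)$ satisfy Assumption A. Take two copies of $J$, and join the first copy of each $i$ to the second by an arc of capacity $C_i$. For subsets $S_1,S_2$ of the respective copies, put

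$$\rho(S_1\sqcup S_2)=f_1(S_1)+f_2(J\setminus S_2)-f_2(J).$$

Then $\partial x=(x,-x)$ belongs to $B(\rho)$ if and only if $x\in B(f_1)\cap B(f_2)$. Theorem 5 therefore estimates the probability that $C$ dominates a common base.

For example, let $J$ be the arc set of a directed graph in which every vertex is reachable from $s$. Its *broadcast rate* is the minimum, over $v\ne s$, of the maximum flow from $s$ to $v$. Let $f_1$ be $d$ times the rank function of the graphic matroid. Let $f_2(S)$ be $d$ times the number of vertices other than $s$ that are entered by an arc of $S$. By the branching theorem of Edmonds (1973), the broadcast rate is at least $d$ if and only if $C$ dominates a common base of $f_1$ and $f_2$; see Schrijver (2003), Chapter 53. We obtain an FPRAS for the probability of this event, with $d$ in binary. The case $d=1$ is the reachability problem solved by Chen and Liu (2026).

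The third application concerns lower tails. Give the elements $p$ of a finite partially ordered set independent weights $Y_p\in\{0,\dots,U\}$ with log-concave distribution functions. The variables $U-Y_p$ are then IFR, and we suppose that they satisfy Assumption A. Let $Z$ be the largest weight of an antichain. By the weighted form of Dilworth's theorem [Schrijver (2003), Chapter 14], $Z\le k$ if and only if there are $k$ chains, possibly empty, that cover each $p$ at least $Y_p$ times.

Introduce vertices $s$, $t$ and two vertices $p',p''$ for each element. Give capacity $k$ to the arcs

$$s\to t,\qquad s\to p',\qquad p'\to p'',\qquad p''\to t,\qquad p''\to q'\quad(p<q).$$

Add an arc $p''\to p'$ of capacity $U-Y_p$. Prescribe the net outflows $k$ at $s$, $-k$ at $t$, $-U$ at $p'$ and $U$ at $p''$. The amount entering $p'$ from vertices other than $p''$ is then $U+x_{p'p''}-x_{p''p'}$, and the same amount leaves $p''$ for vertices other than $p'$. The two arcs between $p'$ and $p''$ allow this amount to be any integer in $[Y_p,U+k]$.

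Decomposing into paths shows that the network is feasible exactly when $Z\le k$. Thus Theorem 5 gives an FPRAS for $P(Z\le k)$. If a rectangular grid is ordered by setting $(i,j)<(i',j')$ when $i<i'$ and $j>j'$, its antichains are the subsets of up-right paths. In this case $Z$ is the last-passage time of the grid.

Two limitations should be noted. The polynomial in Theorem 5 has high degree, and we make no claim that Algorithm 1 is practical. Also, a relative approximation of $R$ does not give one of $1-R$ when $R$ is close to one. Approximating $1-R$ is at least as hard as approximately counting independent sets in bipartite graphs, already for $d=1$ [Feng, Fu and Guo (2026)].
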